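\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hM}{\widehat M}
\newcommand{\del}{\partial}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\announce}[2]{\medskip\noindent{\bf Theorem~\ref{#1}.} {\em #2}\medskip}

\begin{document}

\title{Noncontractible flowlines of steady Euler flows on solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth nonsingular steady Euler flow on a Riemannian solid
torus, tangent to the boundary, has a noncontractible closed flowline. Either
the flow suspends an irrational pseudo-rotation of the disc, or the number of
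such flowlines grows at least quadratically with the period. The proof cuts
the flow along invariant tori into pieces with Birkhoff sections, using the
recent existence theorem for Birkhoff sections of Reeb flows. We also
construct Beltrami fields whose least nonzero winding number is arbitrarily
large, so there need be no closed flowline homotopic to the core.
\end{abstract}

\maketitle

\section{Introduction and summary}

A flow on a solid torus which is transverse to a fibration by meridional discs
has, by Brouwer's theorem, a closed orbit running once around the hole. Without
such discs there may be no closed orbit at all, even if volume is preserved:
the smooth plug of Gonz\'alez-Prieto, Miranda, Peralta-Salas and Ramos
\cite{GMPR} destroys the only closed orbit in the suspension of an irrational
rotation. Steady flows of an ideal fluid are more rigid. They obey the same
equations as the magnetic field of a plasma in equilibrium, and in that setting
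the orbits of most interest are those which, like the magnetic axis, go around
the vessel.

Etnyre and Ghrist \cite{EG2} proved that a nonsingular real-analytic steady
Euler flow on a solid torus, tangent to the boundary, has a closed flowline.
On closed manifolds other than torus bundles, the analytic case follows from
the work of Taubes \cite{Tau}, Hutchings and Taubes \cite{HT}, and Cieliebak and
Volkov \cite{CV2}; see also Rechtman \cite{Rec}. Cardona \cite{Car} has recently
removed analyticity, both on closed manifolds and on the solid torus. These
theorems provide one closed flowline, which may be contractible. For Reeb flows
on closed three-manifolds one knows further that there are two or infinitely
many closed orbits \cite{CHHL,LL}, and Cardona and Rechtman \cite{CR} classify
stable Hamiltonian flows with finitely many closed orbits under a nondegeneracy
condition.

Here we find flowlines that go around the hole, and count them. An {\em Euler
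field} will always be a $C^\infty$ nowhere vanishing steady solution, for any
metric and volume form, which is tangent to the boundary.

\announce{main}{Every Euler field on $S^1\times D^2$ has a noncontractible
closed flowline. More precisely, exactly one of the following holds.
\begin{enumerate}
\item There is just one closed flowline. It is a core of the solid torus, and
a meridional disc is a global cross-section.
\item For some $c>0$ and all large $\tau$, there are at least $c\tau^2$
distinct noncontractible closed flowlines of period at most $\tau$.
\end{enumerate}}

The same dichotomy holds on every compact connected region of $\R^3$ with
smooth boundary, with homology in place of homotopy and one more exceptional
case (Theorem~\ref{domains}). Zeros cannot be allowed, as the rigid rotation of
a flat solid torus about its core shows. One would like to conclude that some
closed flowline is homotopic to the core. This is false, and the winding number
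cannot even be bounded:

\announce{noaxis}{For every $n\ge2$ there is a Riemannian solid torus with an
Euler field $u$, satisfying $\nabla\times u=u$, whose noncontractible closed
flowlines all have winding number at least $n$.}

Theorem~\ref{main} rests on a substitute, valid for smooth fields, for Arnold's
structure theorem \cite{Arn}. A {\em domain} is a compact connected
three-dimensional submanifold of a rational homology sphere.

\announce{structure}{A domain carrying an Euler field can be cut along finitely
many disjoint invariant tori into pieces, each of which has a Birkhoff section.}

Decompositions of this kind were obtained in \cite{CR} for stable Hamiltonian
flows under nondegeneracy assumptions. Our proof uses as a black box the theorem
of the recent preprint \cite{BS}, that every Reeb flow on a closed
three-manifold has a Birkhoff section. Theorem~\ref{noaxis} does not depend on it.

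The plan of reducing to contact forms and closed forms comes from
\cite{EG2,HT,Rec,CV1}. The obstacle is that the ratio $f$ of vorticity to
velocity is conserved only on the critical set of the Bernoulli function. Regions
with different values of $f$ therefore need not be separated by invariant tori.
We show that, for almost every value of $f$, the critical set meets the
corresponding level only in tori and closed flowlines. Sections on the two sides
can then be glued if their periods on these flowlines match, and conservation of
circulation shows that they can be rescaled to match.

In \S\ref{fluid} we deduce Theorem~\ref{main} from Theorem~\ref{structure} by
surface dynamics. The singular levels of the Bernoulli function are studied in
\S\ref{levels}. Local sections are constructed in \S\ref{contact} and assembled
in \S\ref{gluing}. The examples are in \S\ref{examples}.

\section{Euler fields and their closed flowlines}\label{fluid}

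Fix a metric $g$ and a volume form $\mu$ on a compact three-manifold $M$. In
terms of $\alpha=\iota_ug$ and $\omega=\iota_u\mu$, the steady Euler equations
are
\begin{equation}\label{euler}
\iota_ud\alpha=-dB,\qquad d\omega=0,
\end{equation}
where $B$ is the Bernoulli function. The integral of $\alpha$ over a closed curve
is its {\em circulation}. Since $u$ has no zeros, $\del M$ consists of tori, and
closed flowlines have circulation at least some $a_0>0$.

Homology has real coefficients unless we say otherwise. Let $M$ be a domain in
the rational homology sphere $\hM$. Every closed connected surface separates
$\hM$, and by the Mayer--Vietoris sequence
\begin{equation}\label{onto}
H_k(\del M)\to H_k(M)\quad\text{is onto for }k=1,2.
\end{equation}
As $\omega$ vanishes on $\del M$, it follows that $\omega=d\beta$ for some
$1$-form $\beta$.

\subsection{Birkhoff sections}

Let $L$ be a {\em link}, by which we mean a finite union of closed flowlines.
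The {\em blow-up} along $L$ replaces each component by the torus of its normal
rays. Vector fields tangent to $L$ lift smoothly. We write $N_L$ for the preimage
of a set $N$. An invariant probability measure $m$ pairs with closed $1$-forms by
$\eta\mapsto\int\eta(u)\,dm$, and this defines its {\em asymptotic cycle}. A
cohomology class is {\em positive} on a compact invariant set if it pairs
positively with every such measure on the set. It suffices to test ergodic
measures.

\begin{dfn}
A compact invariant three-dimensional submanifold $N\subset M$, possibly with
corners, {\em has a Birkhoff section} if $H^1(N_L)$ contains a positive class for
some link $L\subset\inte N$.
\end{dfn}

By Schwartzman's theorem \cite{Schw,Fried}, this means that $N_L$ fibres over the
circle with fibres transverse to the flow. Nothing changes if $L$ is allowed to
have components in $\del N$. Indeed, blowing those components down is a homotopy
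equivalence on the closure of $N\setminus L$, and invariant measures lift. So the
property passes to invariant submanifolds.

\begin{thm}\label{structure}
A domain carrying an Euler field can be cut along finitely many disjoint
invariant tori into pieces, each of which has a Birkhoff section.
\end{thm}

The proof occupies \S\S\ref{levels}--\ref{gluing}.

\subsection{Counting closed flowlines}

Call a subset or a homology class {\em null} if it maps to zero in $H_1(M)$. Let
$\nu(\tau)\le\infty$ be the number of non-null closed flowlines of least period
at most $\tau$.

\begin{thm}\label{domains}
Let $u$ be an Euler field on a domain $M$ with $\del M\neq\emptyset$. Then
$\liminf_{\tau\to\infty}\nu(\tau)/\tau^2>0$, except in the following two cases.
\begin{enumerate}
\item $M$ is a solid torus, a meridional disc is a global cross-section, and the
only closed flowline is a core.
\item $M=T^2\times[0,1]$, an annulus is a global cross-section, and there is no
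closed flowline.
\end{enumerate}
\end{thm}

This contains our main result.

\begin{thm}\label{main}
An Euler field on $S^1\times D^2$ either has a meridional disc as a global
cross-section and a core as its only closed flowline, or has at least $c\tau^2$
noncontractible closed flowlines of period at most $\tau$, for some $c>0$ and all
large $\tau$.
\end{thm}

We use four facts about orientation-preserving surface homeomorphisms.

\begin{enumerate}
\item[(S1)] (Ker\'ekj\'art\'o; see \cite{Gui}.) Let a homeomorphism of the closed
annulus, isotopic to the identity, have a lift whose boundary rotation numbers
have opposite signs. If every essential simple closed curve in the interior meets
its image, the lift has a fixed point.
\item[(S2)] (Franks \cite{Fr1,Fr2}.) Let an area-preserving homeomorphism of the
open or closed annulus, of finite area, be isotopic to the identity. If it has a
periodic point, it has infinitely many in the interior. If the annulus is closed
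and there is no periodic point, all points have the same irrational rotation number.
\item[(S3)] (Le Calvez \cite{LC1}.) A homeomorphism of a closed surface of positive
genus, isotopic to the identity and preserving a finite measure of full support
with zero rotation vector, has infinitely many periodic points.
\item[(S4)] (Nielsen, Thurston; see \cite{Thu,JG}.) A homeomorphism of a compact
surface with $\chi<0$ is isotopic to a model $\varphi$ whose components, outside
annuli about a minimal system of reducing curves, are periodic or pseudo-Anosov.
The fixed points of $\varphi^k$ which are regular interior points of pseudo-Anosov
components lie in distinct essential Nielsen classes, none of them related to the
boundary.
\end{enumerate}

For the rest of this section assume $\del M\ne\emptyset$ and
\begin{equation}\label{slow}
\liminf_{\tau\to\infty}\nu(\tau)/\tau^2=0 .
\end{equation}
In particular $\nu(\tau)$ is always finite.

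Let $Q=N_L$ be a blown-up piece from Theorem~\ref{structure}, with connected
cross-section $\Sigma$ and return map $h$. We are free to enlarge $L$. The form
$\omega=d\beta$ is an area form on $\inte\Sigma$, and $h^*\beta-\beta$ is exact,
because $\mathcal L_u\beta=d(\beta(u))$. If $\Sigma$ is a disc, $h$ has an interior
fixed point by Brouwer's translation theorem, and we blow up its flowline. So we
may assume $\chi(\Sigma)\le0$.

The flow on a boundary torus $T$ of $Q$ has a cross-section. Its asymptotic cycles
therefore lie on one ray $\rho_T\subset H_1(T)$, the {\em direction} of $T$. When
$\chi(\Sigma)<0$, the reducing curves of (S4) suspend to tori which cut $Q$ into
pseudo-Anosov {\em blocks} and Seifert blocks. The use of annular covers in the
next proof follows \cite{LS,LC2}.

\begin{lem}\label{blocks}
Suppose $\chi(\Sigma)<0$.
\begin{enumerate}
\item[(a)] Every pseudo-Anosov block is null.
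\item[(b)] Every torus between two blocks is null.
\item[(c)] A non-null torus $T\subset\del Q$ lies in a Seifert block whose fibre
is parallel to $\rho_T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise there are $\sigma\in H^1(M;\Z)$ and a prime $p$ such that $\sigma$
is nonzero mod $p$ on the block. The associated $p$-fold cover is connected. The
model flow on it is a pseudo-Anosov suspension, hence transitive. Fix a small Markov
rectangle away from the boundary. By transitivity upstairs, the transition graph
has a loop $e$ at this rectangle with $\sigma(e)\not\equiv0$ mod $p$. For any loop
$e'$ there, $\sigma$ is nonzero on $e'$ or on $e'e$. So the number of non-null
interior periodic orbits of the model grows exponentially with the period. By (S4)
the corresponding fixed points of $\varphi^k$ continue to distinct interior fixed
points of $h^k$, with the same free homotopy classes in $Q$. A flowline accounts
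for at most $k$ of them. This contradicts \eqref{slow}.

(b), (c) Let $T$ be a non-null torus between blocks or in $\del Q$. By (a) the
adjacent blocks are Seifert. Let $C$ be a reducing curve or boundary curve which
suspends to $T$. Choose $k$ so that $\varphi^k$ is the identity on the components
adjacent to $C$. Using a hyperbolic metric with geodesic boundary, compactify the
cover of $\Sigma$ with group $\pi_1(C)$ to a closed annulus by adding its ideal
points. Then $h^k$ lifts to a homeomorphism $\hat h$ of this annulus, which agrees
with the lift of $\varphi^k$ at the ideal points.

Lift $\hat h$ to the strip so that it fixes the ideal points of one adjacent
component. Its rotation number on that side is $0$. If $C$ is a reducing curve,
the rotation number on the other side is the power of the Dehn twist of
$\varphi^k$ about $C$, which is nonzero by minimality. If $C\subset\del\Sigma$, the
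other side is $C$ itself, and the rotation number there vanishes only if $\rho_T$
is parallel to the fibre. So if (b) or (c) fails, the two rotation numbers differ.

A smooth essential simple closed curve in the interior has the same integral of
$\beta$ as its image under $\hat h^q$. By Stokes' theorem the two cannot be
disjoint. Thus (S1) gives an interior fixed point of $\hat h^q$ with rotation
number $p/q$, for every reduced fraction in an open interval. Its flowline has
period $O(q)$, and a multiple of it is freely homotopic in $Q$ to a curve on $T$.
Distinct fractions give distinct slopes on $T$, and at most one slope is null.
Apart from the fibre slopes, curves of different slopes on $T$ are not freely
homotopic in $Q$, because essential singular annuli in the adjacent blocks are
vertical. So, with at most three exceptions, these flowlines are non-null and
distinct. Counting fractions contradicts \eqref{slow}.
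\end{proof}

\begin{lem}\label{thick}
If some $T\subset\del Q$ has non-null direction, then $Q=T^2\times[0,1]$, and all
asymptotic cycles of $Q$ lie on one irrational ray.
\end{lem}

\begin{proof}
Let $\Gamma\subset\inte Q$ be a link for which the blown-up section
$\Sigma_\Gamma$ has $\chi<0$; every nonempty link will do. Apply
Lemma~\ref{blocks} to $Q_\Gamma$. The block containing $T$ is Seifert with non-null
fibre. None of its boundary tori is null, so it is all of $Q_\Gamma$. Hence the
fibre is homologous in $Q$ to an integer multiple of each component $\gamma$ of
$\Gamma$. Thus $\gamma$ is non-null, and $\gamma\cdot\Sigma$ divides the intersection
number of the fibre with $\Sigma$. That number is determined by $\rho_T$. So the closed
flowlines in $\inte Q$ are non-null and have bounded period, and there are only
finitely many. Let $\Gamma$ now consist of all of them.

Suppose $\chi(\Sigma_\Gamma)<0$. As $Q_\Gamma$ is a single Seifert block, some $h^k$
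is isotopic to the identity. The $k$-fold cyclic cover of $Q_\Gamma$ is then
$\Sigma_\Gamma\times S^1$, and the flow provides the isotopy. Collapse the boundary
circles of $\Sigma_\Gamma$ to points. We get an area-preserving homeomorphism of a
closed surface whose only periodic points are these finitely many points. In genus
zero there are at least three of them, contrary to (S2). In positive genus, let
$\eta$ be a closed $1$-form supported in $\inte\Sigma_\Gamma$. The rotation vector
pairs with $\eta$ as
\[
\int_{\Sigma_\Gamma\times S^1}\eta(u)\,\mu=\int_{\Sigma_\Gamma\times S^1}\eta\wedge d\beta=0,
\]
contrary to (S3).

So $\Gamma$ is empty and $\Sigma$ is an annulus. If $h$ exchanged the boundary
circles, it would have an interior fixed point by the Lefschetz theorem. It
therefore preserves them, and (S2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{domains}]
Assume \eqref{slow}, and let $L$ be the union of the links of all pieces.

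Suppose first that some boundary torus of some blown-up piece has non-null
direction. By Lemma~\ref{thick} so does the other boundary torus of that piece, and
the lemma applies in turn to the neighbouring pieces. Hence $M_L=T^2\times[0,1]$,
and all its asymptotic cycles lie on one irrational ray. In particular $M_L$ has no
closed flowline. Since $\del M\neq\emptyset$, the link $L$ has at most one component.
If it is empty we are in case (2). Otherwise $M$ is a solid torus with core $L$. A
generator of $H^1(M;\Z)$ cannot vanish on an irrational ray, so one of the two
generators is positive. By Schwartzman's theorem we are in case (1).

It remains to exclude that all directions are null. In that case $L$ is null.
Regard the pieces with $\chi(\Sigma)=0$, and thin tubes about $L$, as further blocks.
Then every block containing a non-null boundary torus has an oriented Seifert
fibration with null fibre. For $\chi(\Sigma)<0$ this is Lemma~\ref{blocks}. For
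$T^2\times[0,1]$, fibre along the kernel of $H_1(T^2)\to H_1(M)$, which is a rational
line. An annulus bundle whose monodromy exchanges the boundary circles is null,
since its first homology is spanned by its direction.

Recall that for a boundary torus $T$ of a compact oriented three-manifold $W$, the
kernel of $H_1(T)\to H_1(W)$ has dimension at most one. So a component $T_0$ of
$\del M$ is not null. Let $W_0$ be the union of the blocks which can be reached from
$T_0$ by crossing non-null tori. On each such torus the fibres from both sides span
the kernel, so they agree. As all tori separate, $W_0$ has an oriented Seifert fibration
with null fibre.

The rest of $M$ consists of manifolds $W_1,\dots,W_m$, with $m\ge0$, attached along
null tori $T_1,\dots,T_m$. By Mayer--Vietoris, the kernel of $H_1(W_0)\to H_1(M)$ is
spanned by the kernels of $H_1(T_i)\to H_1(W_i)$, so it has dimension at most $m$. But
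it contains the fibre and a curve transverse to the fibres on each of
$T_1,\dots,T_m$. These $m+1$ classes are independent in $H_1(W_0)$, because $W_0$ has
the further boundary component $T_0$. This is a contradiction.
\end{proof}

\section{Singular levels of the Bernoulli function}\label{levels}

Extend $\mu,\alpha,\beta$ and $B$ smoothly to $\hM$. Define $u$ and the vorticity $v$
on $\hM$ by $\iota_u\mu=d\beta$ and $\iota_v\mu=d\alpha$. Their flows $\phi^s$ and
$\psi^t$ preserve $\mu$. Let $f$ be a smooth function on $\hM$ equal to
$\alpha(v)/\alpha(u)$ on $M$.

On $M$, \eqref{euler} gives $[u,v]=0$ and $\mu(v,u,\cdot)=-dB$. Thus $|u\wedge v|$
and $|v-fu|$ are both comparable to $|dB|$. From $d\alpha(u,v)=0$ we get
$\alpha(u)\,uf=(v-fu)\bigl(\alpha(u)\bigr)$, and therefore
\begin{equation}\label{df}
|uf|+|vf|\le C|dB|\quad\text{on }M .
\end{equation}

Fix a connected component $A$ of a level set $\{x\in M:B(x)=b\}$, and put
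\[
K=\{x\in A:dB_x=0\},\qquad S_c=f^{-1}(c)\subset\hM,\qquad K_c=K\cap S_c .
\]
Each $K_c$ is compact and invariant, and $v=cu$ on it.

\subsection{Leaves}

For $x\in A\setminus K$, let $J$ be the maximal interval about $0$ on which
$\psi^t(x)\in M$. The {\em leaf} of $x$ is the image of $\R\times J$ under
$(s,t)\mapsto\phi^s\psi^t(x)$. Leaves partition $A\setminus K$, and both $d\alpha$ and
$d\beta$ vanish on them.

We shall twice use a standard observation. On an orientable surface, a flowline close
to a closed one either closes up after one turn or spirals onto a closed flowline,
since the return map is monotone.

\begin{lem}\label{leaves}
Each leaf is open in $A$. If $K=\emptyset$, then $A$ is a torus, a compact annulus or a
circle. Otherwise each leaf is either a plane, with coordinates $(s,t)$, or an annulus
$S^1\times\R$ or $S^1\times[0,\infty)$. An annular leaf is foliated by orbits of least
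period one of a constant combination $pu+qv$, which we call its {\em parallels}.
\end{lem}

\begin{proof}
Away from $K$, the set $A$ lies in the smooth surface $R=\{B=b,\ dB\neq0\}$ of $\hM$.
If $J=\R$, the leaf is open in $R$ and is a quotient of $\R^2$ by a discrete subgroup.

Suppose $J$ has an endpoint, corresponding to $z\in\del M$. Then $B|_{\del M}$ is not
constant near $z$, since otherwise $v$ would be tangent to $\del M$ there. So the
boundary torus through $z$ contains closed flowlines, namely regular level curves of
$B$. Any other flowline on this torus is closed or spirals, together with its
neighbours, onto a single closed one. In the latter case $B|_{\del M}$ is constant
near it. Hence the flowline $\gamma$ of $z$ is closed, and the leaf is $S^1\times J$,
foliated by closed flowlines.

To see that it is open at $\gamma$, project $v$ to $R$ and follow it from $z$ for a short
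time beyond the leaf. By maximality of $J$, this arc has points outside $M$ arbitrarily
near $z$. So its points in $M$ near $z$ belong to leaves with $J\neq\R$. They lie on closed
flowlines, which are parallel to $\gamma$ in $R$. The gaps in the arc sweep out annuli of
$R\setminus M$, which isolate these flowlines from $\gamma$ and from the rest of the level
set. So they are not in $A$.

Finally, $A$ is connected, so a compact leaf is all of $A$.
\end{proof}

Assume from now on that $K\ne\emptyset$. There are countably many leaves, their ends
accumulate only on $K$, and a compact subset of $A\setminus K$ meets finitely many of them.

\begin{lem}\label{parallels}
The parallels of an annular leaf can be oriented so that their common circulation is at
least $a_0$. If points $x_n$ of the leaf tend to $x\in K$, and $L\subset K$ is a link, then
a subsequence of the parallels through $x_n$ converges in $\hM_L$ to a positive multiple of
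a closed flowline.
\end{lem}

\begin{proof}
The integrals of $\alpha$ and $\beta$ do not depend on the parallel. In $\hM$, the parallels
through $x_n$ converge to the orbit of $pu+qv$ through $x$, along which this field equals
$(p+qf(x))u$.

Suppose $p+qf(x)=0$. Then $q\neq0$ and the lengths of the parallels tend to zero, so
$\beta$ has integral zero on them. But a short parallel lies in a flow box for $u$, and it
projects to a closed orbit of the field induced by $v$ on a transverse disc. The integral
of $\beta$ is then a nonzero multiple of the area enclosed, a contradiction. So the limit is
a nonzero multiple of a closed flowline. This proves the lemma unless $x\in L$.

Near a point of $L$, take flow box coordinates with $u=\del_s$ and
$\mu=r\,ds\wedge dr\wedge d\theta$. On $M$ we have $d\theta(v)=\pm r^{-1}\del_rB$. Write
$B-b=r^2B_1(s,r,\theta)$ with $B_1$ smooth. On the leaf $B_1=0$, so
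$d\theta(v)=\pm r\del_rB_1\to0$ as $r\to0$. Thus $v=fu$ holds also at the limit points of the
leaf in the blow-up, and the same argument applies there.
\end{proof}

\begin{lem}\label{planes}
On each planar leaf $P$, the function $f$ has a limit $f_P$ at infinity. Let $E$ be the union
of $K$ and the planar leaves. Then $E$ is compact, and the function $\bar f$ equal to $f$ on $K$
and to $f_P$ on each $P$ is continuous on $E$.
\end{lem}

\begin{proof}
We first show that $|dB|^{1/2}$ is integrable over the surface $R$. Restrict $B-b$ to a segment
parallel to the $x_1$-axis in a coordinate cube. If $z_1<\dots<z_k$ are zeros, Rolle's theorem gives
$|\del_1B(z_i)|\le C(z_{i+1}-z_{i-1})^2$ for $1<i<k$. So the sum of $|\del_1B|^{1/2}$ over all
zeros is bounded, uniformly in the segment. Integrating in $x_2,x_3$ bounds the integral over the
part of $R$ where $\del_1B$ is the largest partial derivative. The other parts are similar.

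The area element of a planar leaf is comparable to $|dB|\,ds\,dt$. So \eqref{df} gives
\[
\sum_P\int_P|\nabla f|^{3/2}\,ds\,dt<\infty,
\]
the gradient being taken in the coordinates $(s,t)$. By the Sobolev inequality on $\R^2$, there are
constants $f_P$ with $\|f-f_P\|_{L^6}\le C\|\nabla f\|_{L^{3/2}}$. Hence
$\sum_P\int_P|f-f_P|^6\,ds\,dt$ is finite. Since $\nabla f$ is uniformly bounded, each set
$\{|f-\bar f|\ge\epsilon\}$ is covered by finitely many unit discs in the planes. This proves
convergence and continuity. The set $E$ is closed because annular leaves are open in $A$.
\end{proof}

\subsection{Generic levels of $f$}

The next lemma uses preservation of volume to rule out spiralling flowlines.

\begin{lem}\label{nospiral}
For almost every $c$, the set $K_c$ is a union of closed flowlines and of torus components of $S_c$.
\end{lem}

\begin{proof}
Call $x\in K$ {\em flat} if $f(x')-f(x)=o(\operatorname{dist}(x,x'))$ as $x'\to x$ within $K$. Since
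$K$ and $f|_K$ are invariant, this can be tested in any transverse disc. Where $df\ne0$, use
coordinates $(f,y)$ on such a disc. The flat points form countably many pieces, each contained in
the graph of a Lipschitz function $f=\zeta(y)$ with $\zeta'=0$ almost everywhere over the piece.
So their $f$-values form a null set (compare \cite[Ch.~IX]{Saks}). Let $c$ be a regular value of $f$
such that $K_c$ has no flat point.

The projection of $u$ to $S_c$ is a smooth field equal to $u$ on $K_c$. By Schwartz's theorem
\cite{Sch}, a minimal set in $K_c$ is a closed flowline or a torus component of $S_c$. So if the
lemma fails for $c$, some flowline in $K_c$ spirals onto a closed one.

On a disc transverse to the latter, choose coordinates $(f,y)$ with $\omega=df\wedge dy$. The return
map $h=(h_1,h_2)$ has an orbit $x_n=(c,y_n)\in K$ with $y_n\downarrow0$. Put
\[
\delta_n=y_n-y_{n+1},\quad \epsilon_n=\del_yh_1(x_n),\quad
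a_n=\del_fh_2(x_n),\quad d_n=\del_yh_2(x_n).
\]
The function $h_1(c,\cdot)-c$ vanishes at every $y_n$, so $\epsilon_n\to0$. As $h$ preserves area,
$d_n$ has a nonzero limit, which must be positive. Discarding initial terms, we assume all $d_n>0$.
Now $\delta_{n+1}=\delta_n(d_n+O(\delta_n))$ and $\sum\delta_n<\infty$. So consecutive $\delta_n$ are
comparable, and
\[
m_n:=(d_0\cdots d_{n-1})^{-1}\asymp1/\delta_n\longrightarrow\infty .
\]
Rolle's theorem at the four zeros $y_n,\dots,y_{n+3}$ gives $|\epsilon_n|\le C\delta_n^3$.

Since $x_0$ is not flat, some vector $(1,k_0)$ is a limit of rescaled secants of $K$ at $x_0$. The map
$h$ preserves $f$ on $K$, so $Dh^n$ sends this vector to one of the form $(1,k_n)$. Then
$k_{n+1}=a_n+d_nk_n$. Preservation of the area spanned by $(1,k_n)$ and $(0,1)$ gives
$d_n-\epsilon_nk_{n+1}=1$. Equivalently,
\[
m_{n+1}k_{n+1}=m_nk_n+a_nm_{n+1},\qquad m_n-m_{n+1}=\epsilon_nm_{n+1}k_{n+1}.
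\]
Consider an index with $m_{n+1}\ge m_j$ for all $j\le n$. As $\sum1/m_j<\infty$, we have
$n+2\le Cm_{n+1}$. The first identity then gives $|m_{n+1}k_{n+1}|\le Cm_{n+1}^2$, and the second gives
\[
m_{n+1}-m_n\le C\delta_n^3m_{n+1}^2\le C'\delta_n .
\]
So $\max_{j\le n}m_j$ has summable increments, although $m_n\to\infty$. This is a contradiction.
\end{proof}

\begin{remark}\label{annuli}
For such $c$, let $Z$ be what remains of $K_c$ when the tori contained in it are removed. Near each of its
flowlines, $Z$ consists of parallel closed flowlines, so it is locally the product of a circle with a closed
subset of an interval. Cutting at finitely many gaps, we find arbitrarily small neighbourhoods $G$ of $Z$ in
$S_c$ which are finite disjoint unions of compact annuli. Each annulus meets $Z$, and every flowline of $Z$ is
essential in its annulus. At points of $Z$ the form $d\alpha=c\,\iota_u\mu$ vanishes on $TS_c$. So
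$\int_G|d\alpha|$ can be made as small as we like.
\end{remark}

\section{Contact forms and local sections}\label{contact}

A Birkhoff section of a flow on a closed three-manifold is, in the usual formulation, an immersed compact
surface whose boundary covers a link $L$, whose interior is embedded in the complement of $L$ and transverse
to the flow, and which meets every orbit segment of some fixed length.

\begin{thm}[\cite{BS}]\label{birkhoff}
Every Reeb flow on a closed three-manifold has a Birkhoff section.
\end{thm}

Let $\eta$ be a closed form on the blow-up along $L$ which is dual to the section. Its integral over orbit
segments grows at least linearly with their length, uniformly off the boundary tori and hence on them too.
Averaging $\eta$ along the flow, we may assume it is everywhere positive on the Reeb field.

To apply this locally we need the following case of Eliashberg's existence theorem \cite{Eli}; see
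\cite[Theorem~1.1]{BEM} for the relative statement.

\begin{thm}\label{extend}
Let $W$ be a compact connected oriented three-manifold with a positive contact form near $\del W$. If the Reeb
field extends to a vector field on $W$ of total index zero, then the contact form extends over $W$.
\end{thm}

Here connectedness lets one cancel the zeros, which gives the required formal extension.

\begin{lem}\label{approx}
Let $\sigma$ be a $1$-form on $\hM$, and define $w$ by $\iota_w\mu=d\sigma$. Let $\Lambda$ be a compact
$w$-invariant set on which $w=0$ almost everywhere. Then there are arbitrarily $C^0$-small smooth forms $\sigma'$
with $d\sigma'=d\sigma$ near $\Lambda$.
\end{lem}

\begin{proof}
We claim that $w$ is an $L^4$-limit of smooth divergence-free fields $w_n$ compactly supported in
$\Omega=\hM\setminus\Lambda$. By de Rham's theorem, a form in $L^{4/3}(\Omega)$ which annihilates all such
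fields is $d\pi$ for some $\pi\in W^{1,4/3}_{\rm loc}(\Omega)$. Let $\pi_k$ be the truncation of $\pi$ at
$\pm k$. The flow $\theta^t$ of $w$ preserves $\Omega$ and $\mu$, so
\[
0=\int_\Omega(\pi_k\circ\theta^1-\pi_k)\,\mu
=\int_0^1\!\!\int_\Omega d\pi_k(w)\circ\theta^t\,\mu\,dt=\int_\Omega d\pi_k(w)\,\mu .
\]
Letting $k\to\infty$, we see that $d\pi$ annihilates $w$. The Hahn--Banach theorem proves the claim.

The $2$-forms $\iota_{w-w_n}\mu$ tend to zero in $L^4(\hM)$ and equal $d\sigma$ near $\Lambda$. They are exact
since $H^2(\hM)=0$. Their coexact primitives are smooth, and tend to zero in $W^{1,4}\subset C^0$ by the elliptic
estimate.
\end{proof}

\begin{prop}\label{localform}
For each $c$, there are a neighbourhood $U$ of $\bar f^{-1}(c)$ in $\hM$, a link $L\subset K_c$, and a closed
$1$-form $\eta$ on $U_L$ with $\eta(u)>0$.
\end{prop}

\begin{proof}
The set $\Lambda=\bar f^{-1}(c)$ is the union of $K_c$ and countably many planar leaves. It is compact by
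Lemma~\ref{planes}. It is invariant under $v-cu$, which vanishes almost everywhere on it. Apply Lemma~\ref{approx}
to $\sigma=\alpha-c\beta$, and put $\lambda=\alpha-\sigma'$. Near $\Lambda$ we have
\[
\lambda(u)>0,\qquad d\lambda=c\,\iota_u\mu .
\]
If $c=0$, take $\eta=\lambda$. Otherwise $\lambda$ is a contact form on a compact neighbourhood $U'$ of $\Lambda$
with smooth boundary, and its Reeb field is $u/\lambda(u)$. Join the components of $\hM\setminus U'$ by tubes
$S^2\times[0,1]$. This gives a closed oriented manifold in which $U'$ has connected or empty complement. Its Euler
characteristic is zero, so Theorem~\ref{extend} extends $\lambda$ over it. Apply Theorem~\ref{birkhoff}, and restrict
the resulting closed form to $\inte U'$, less those components of the link which miss $\Lambda$. The other components
lie in $\Lambda$, and hence in $K_c$, since planar leaves contain no closed flowline.
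\end{proof}

\section{The decomposition theorem}\label{gluing}

Call a number {\em regular} if it is a regular value of both $B|_M$ and $B|_{\del M}$. Regular levels consist of
invariant tori and annuli. For regular $b'<b<b''$, let $A(b',b'')$ be the component of $M\cap B^{-1}[b',b'']$
containing $A$. These are invariant manifolds with corners, and they shrink to $A$ as $b',b''\to b$.

The boundary of $A(b',b'')$ consists of tori. The form $d\alpha$ vanishes on the level surfaces, and on $\del M$ it is
bounded by a multiple of $|d(B|_{\del M})|$. The integral of the latter over $\del M\cap B^{-1}[b',b'']$ tends to zero.
Pushing the boundary slightly outwards and rounding corners, we obtain:

\begin{lem}\label{nbhd}
The set $A$ has arbitrarily small compact connected neighbourhoods $N$ in $\hM$, bounded by tori, with
$\int_{\del N}|d\alpha|<a_0/4$.
\end{lem}

\begin{prop}\label{local}
If $b'$ and $b''$ are close enough to $b$, then finitely many disjoint invariant tori in $K\cap\inte M$ cut
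$A(b',b'')$ into pieces with Birkhoff sections.
\end{prop}

\begin{proof}
It suffices to find the tori, a link $L\subset K$, and classes on the pieces of a blown-up neighbourhood of $A$ which
are positive over $A$. Positivity then spreads to $A(b',b'')$ by weak compactness of invariant measures. If
$K=\emptyset$, pull back the class of the closed form $\alpha|_A$ by a retraction. So assume $K\ne\emptyset$.

\smallskip
{\em Step 1: the cutting levels.} For each end $e$ of each annular leaf, choose an accumulation point $x_e\in K$. By
Lemma~\ref{planes}, the neighbourhood in Proposition~\ref{localform} contains $\bar f^{-1}(c')$ for all $c'$ near $c$.
By compactness there are therefore numbers $c_0<\dots<c_m$, with $f(\hM)\subset(c_0,c_m)$, and triples
$(U_i,L_i,\eta_i)$ from that proposition, such that
\[
\bar f^{-1}[c_{i-1},c_i]\subset U_i .
\]
This persists under small changes of the $c_i$. So we may assume that each $c_i$ satisfies Lemma~\ref{nospiral}, and is a
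regular value of $f$ on $\hM$, on $\del M$, on every leaf and on the boundary of every leaf. We may also assume that it
differs from all $f_P$, all $f(x_e)$, and the values of $f$ on the links. Remove from $U_i$ and $L_i$ the components of
$L_i$ on which $f\notin[c_{i-1},c_i]$, and put $L=\bigcup L_i$ and $S=\bigcup S_{c_i}$.

Let $\mathcal T$ be the union of the tori of $S$ contained in $K$. They miss $\del M$ by transversality. Cover the rest
of $K\cap S$ by a union $G$ of annuli as in Remark~\ref{annuli}, with $G\cap S_{c_i}\subset U_i\cap U_{i+1}$ and
$\int_G|d\alpha|<a_0/4$.

\smallskip
{\em Step 2: walls and chambers.} The set
\[
\bigl(A\cap S\setminus(\mathcal T\cup\inte G)\bigr)\ \cup\ \bigcup_i\bigl(A\cap f^{-1}[c_{i-1},c_i]\setminus U_i\bigr)
\]
is compact and misses $K$. In each of the finitely many leaves which it meets, enclose it in the relative interior of a
compact set, as follows.

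In a plane $P$, with $f_P\in(c_{i-1},c_i)$, take a disc so large that $f\in(c_{i-1},c_i)$ on its boundary. This disc lies
in $U_i$, and we say it has index $i$. In an annular leaf, cut off each end $e$ along a parallel. If
$f(x_e)\in(c_{i-1},c_i)$, Lemma~\ref{parallels} lets us choose this parallel in $U_i\cap f^{-1}(c_{i-1},c_i)$, with
$\eta_i$ having positive period on it. Let $\Delta$ be the union of these discs and compact annuli.

The frontier of $\Delta$ in $A$ misses $S$. So $A\cap S\setminus(\Delta\cup\mathcal T)$ is a compact subset of $\inte G$.
Choose a compact subsurface of $\inte G\setminus\Delta$ containing it in its interior. Choose also, along each cutting
parallel, a thin annulus transverse to the leaf. The components $F_1,\dots,F_r$ of all these surfaces are the {\em walls}.
They are disjoint, and $\del F_j\cap A=\emptyset$. Each $F_j$ lies in an annulus $G_j$, which is either a component of $G$ or
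$F_j$ itself. We have $\int_{G_j}|d\alpha|<a_0/4$, and $G_j$ has a core of circulation at least $a_0$. By Stokes' theorem, a
simple closed curve $C\subset G_j$ satisfies
\begin{equation}\label{gap}
\Bigl|\int_C\alpha\Bigr|>\frac{3a_0}4\ \text{ if $C$ is essential in $G_j$},\qquad
\Bigl|\int_C\alpha\Bigr|<\frac{a_0}4\ \text{ otherwise.}
\end{equation}

Let $N$ be a small neighbourhood from Lemma~\ref{nbhd}, disjoint from all $\del F_j$ and with boundary transverse to the
$G_j$. The walls and $\mathcal T$ cut $N$ into {\em chambers} of two kinds. One kind stays close to
$A\cap f^{-1}[c_{i-1},c_i]\setminus\Delta$ and the discs of index $i$. It lies in $U_i$, and we give it the form $\eta_i$.
The other kind stays close to an annulus of $\Delta$. We give it the closed form obtained by restricting $\alpha$ to the
leaf and pulling back by a retraction.

Coorient the walls. The forms $\eta^\pm$ on the two sides of $F_j$ are both defined on $G_j$, and both have positive period
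on its core. So $[\eta^+]=e^{\kappa_j}[\eta^-]$ in $H^1(G_j)$ for some real $\kappa_j$. Writing $[F]$ for the intersection
class of a surface $F$, put
\[
o=\sum_j\kappa_j[F_j]\in H^1(N).
\]
We shall show that $o=0$ when $N$ is small enough.

\smallskip
{\em Step 3: reduction to annuli.} Let $D\subset G$ be a disc with $\del D\cap A=\emptyset$. It misses $K$, since the
flowlines of $K\cap G$ are essential. So $D\cap A$ consists of finitely many circles and proper arcs, along which $D$ crosses
leaves transversally. By \eqref{gap} and Lemma~\ref{parallels}, no such circle is isotopic to a parallel. Hence each circle
or arc cuts a disc off its leaf. As leaves are open in $A$, it separates $A$ into two parts which approach it from opposite
sides of $D$. Therefore $[D]=0$ on a small neighbourhood of $A$.

It follows that filling in the inessential boundary circles of $F_j$ does not change $[F_j]$, for small $N$. The filled
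surface $F_j^+\subset G_j$ is a disc or an essential annulus. If it is a disc, or if some arc missing $A$ cuts it into a disc,
then $[F_j]=0$. Thus
\begin{equation}\label{filled}
o=\sum_{j\in\mathcal J}\kappa_j[F_j^+],
\end{equation}
where for $j\in\mathcal J$ the set $A$ separates the two boundary circles of the annulus $F_j^+$.

\smallskip
{\em Step 4: vanishing of $o$.} Add to $N$ the components of its complement which miss every $\del F_j^+$,
$j\in\mathcal J$. We get a domain $N^*$, to which \eqref{filled} extends $o$. By \eqref{onto} it suffices to show that $o$
vanishes on each component $T$ of $\del N^*$.

Such a torus separates $A$ from a boundary circle of some $F_j^+$ with $j\in\mathcal J$. So $T\cap F_j^+$ contains a circle $C$
essential in $G_j$. Otherwise the two boundary circles could be joined by an arc missing $T$, and hence missing $A$. As $C$
misses $\del F_j$, it lies in $F_j$.

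Recall that $\int_T|d\alpha|<a_0/4$. By \eqref{gap}, $C$ is essential in $T$. Consider any other circle in which $T$ meets a
wall $F_k$. If it is essential in $T$, it is parallel to $C$. Its circulation then exceeds $a_0/2$ in absolute value, so it is
essential in $G_k$. If it is inessential in $T$, its circulation is less than $a_0/4$ in absolute value. It is then
inessential in $G_k$, and the forms on both sides have period zero on it.

Let $C_1,\dots,C_l$ be the essential circles, in cyclic order and oriented alike. Between $C_k$ and $C_{k+1}$ there is a planar
subsurface of $T$ which lies in one chamber and whose other boundary circles are inessential. The form of this chamber therefore
has the same nonzero period $\Pi_k$ on $C_k$ and on $C_{k+1}$. On a loop which runs once through each of these subsurfaces, $o$
takes the value
\[
\sum_{k\in\Z/l}\log(\Pi_k/\Pi_{k-1})=0 .
\]
A loop running alongside $C_1$ meets no wall. These two loops span $H_1(T)$, so $o|_T=0$. Hence $o=0$.

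\smallskip
{\em Step 5: gluing.} Since $o=0$, we can multiply the forms of the chambers by positive constants so that their classes agree
across all walls. By Mayer--Vietoris, they are then restrictions of one class on each piece of $N_L$ cut along $\mathcal T$.

Consider an ergodic measure on such a piece, lying over $A$. If it lies over $K$, its support is connected and lies over one
$K_c$. The support is then in a single closed chamber, whose form is a positive multiple of some $\eta_i$. So the pairing is
positive. Otherwise the measure is carried by a leaf. A flowline in a leaf is closed or leaves every compact subset of the leaf.
By recurrence, the measure therefore lives on a closed flowline, which is a parallel of an annular leaf. It is homologous along
the leaf to a parallel near some $x_e$, where the class is again a positive multiple of some $[\eta_i]$. So the pairing is
positive in this case too.
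\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Cover $M$ by finitely many sets $A(b',b'')$ from Proposition~\ref{local}, belonging to distinct components $A$. Cut $M$ along
their tori and along all the regular levels $b',b''$ that occur. Each resulting piece lies in a set with a Birkhoff section, and
so has one. It remains to undo the cuts along annuli.

Let $N$ be a component of $M$ cut along the tori alone. Each cutting annulus $F_j\subset N$ is bounded by closed flowlines. So
the positive classes on its two sides differ on it by a factor $e^{\kappa_j}$. Put $o=\sum\kappa_j[F_j]\in H^1(N)$. The annuli
meet each torus of $\del N$ in closed flowlines, which are essential on it. The telescoping sum of Step~4 shows that $o$ vanishes
on $\del N$, so $o=0$ by \eqref{onto}. The classes can thus be rescaled and glued. The result is positive, because every ergodic
measure lives in one of the invariant pieces.
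\end{proof}

\section{Solid tori without an axis}\label{examples}

The {\em winding number} of a closed curve in a solid torus is its class in $\pi_1\cong\Z$. The construction below changes a
branch locus inside a ball, in the manner of Montesinos \cite{Mon}.

\begin{thm}\label{noaxis}
For every $n\ge2$ there is a Riemannian solid torus with an Euler field $u$, satisfying $\nabla\times u=u$, whose
noncontractible closed flowlines all have winding number at least $n$.
\end{thm}

\begin{proof}
Put $q=2n+1$. On $V_0=\{r\le2\}\times\R/\Z$, with polar angle $\theta\in\R/\Z$ and longitude $t$, take the contact form and
Reeb field
\[
\alpha_0=dt+r^2\Bigl(d\theta-\frac2q\,dt\Bigr),\qquad u_0=\del_t+\frac2q\,\del_\theta .
\]
The core $\gamma_0=\{r=0\}$ is a flowline, and all other flowlines are closed with winding number $q$. One of them, $\gamma$,
meets the disc $t=0$ in the points $z_j=(1,j/q)$, $j\in\Z/q$. The return map sends $z_j$ to $z_{j+2}$.

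Let $D$ be a thin disc neighbourhood of the arc of the unit circle from $z_0$ to $z_1$. It is disjoint from its first $n-1$
images under the return map. Let $H_0$ be the flow box swept out by $D$ for $0\le t\le1/2$. Then:
\begin{equation}\label{long}
\text{a flowline leaving $H_0$ crosses $\{t=3/4\}$ at least $n$ times before it returns.}
\end{equation}

The curve $\gamma$ crosses $H_0$ in two strands. Replace them by two disjoint arcs in $H_0\cap\{r=1\}$, one joining the two
lower endpoints and one joining the two upper endpoints. Outside $H_0$, the curve $\gamma$ runs from the top of the strand at
$z_0$ to $z_1$ in $n+1$ turns, and from the top of the strand at $z_1$ to $z_0$ in $n$ turns. The new curve $\gamma'$ is connected,
and follows the first of these arcs forwards and the second backwards. It is thus a simple closed curve of winding number one on
the torus $r=1$, so it is a core of $V_0$.

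The meridian of $\gamma'$ and the curve $\gamma_0$ form a basis of $H_1(V_0\setminus\gamma';\Z)$. Send both to $1\in\Z/n$, and let
$\pi:V\to V_0$ be the resulting cyclic cover branched along $\gamma'$. Then $V$ is a solid torus whose core maps homeomorphically
to $\gamma'$. So $\pi$ preserves winding numbers. The preimage of $\gamma_0$ is a single curve, of winding number $n$, and
$H=\pi^{-1}(H_0)$ is connected.

Outside a slightly smaller box, $\gamma'$ consists of two Reeb segments. By Darboux's theorem they have tubular coordinates in
which $\alpha_0=ds+\varrho^2d\vartheta$. Give $V$ the smooth structure in which $\pi$ reads
$(s,\varrho,\vartheta)\mapsto(s,\varrho,n\vartheta)$ along the branch locus. Then $\pi^*\alpha_0=ds+n\varrho^2d\vartheta$ there. So
$\pi^*\alpha_0$ is a smooth contact form on a neighbourhood of $V\setminus\inte H$, and its Reeb field covers $u_0$.

This field enters $H$ over the bottom of $H_0$, leaves over the top, and is tangent to the annuli over the side. The entrance
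and the exit both have Euler characteristic $2-n$. So $\chi(H)=\frac12\chi(\del H)=2-n$, and by the Poincar\'e--Hopf formula any
extension of the field over $H$ has total index $\chi(H)-(2-n)=0$. By Theorem~\ref{extend}, $\pi^*\alpha_0$ extends to a contact form
$\alpha$ on $V$. Its Reeb field $u$ is tangent to $\del V$. As in \cite{EG1}, a compatible complex structure $J$ on $\ker\alpha$
gives a metric $\alpha^2+d\alpha(\cdot,J\cdot)$ for which $\nabla\times u=u$.

A closed flowline of $u$ contained in $H$ is contractible, since $\pi(H)$ is a ball. One that misses $H$ covers a flowline of
$u_0$, so its winding number is $n$ or a positive multiple of $q$. Any other closed flowline leaves $H$ and returns. Its projection
crosses the disc $t=3/4$ only positively, and at least $n$ times by \eqref{long}.
\end{proof}

\begin{remark}
Step~4 of Proposition~\ref{local} uses \eqref{onto} in an essential way. We do not know whether Theorem~\ref{structure} holds on
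manifolds which contain nonseparating closed surfaces.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arn} V. I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications
\`a l'hydrodynamique des fluides parfaits, {\em Ann. Inst. Fourier} 16 (1966).

\bibitem{BEM} M. S. Borman, Y. Eliashberg and E. Murphy, Existence and classification of overtwisted contact structures in all
dimensions, {\em Acta Math.} 215 (2015).

\bibitem{Car} R. Cardona, The Weinstein conjecture for Euler fields in dimension three, arXiv:2612.37265.

\bibitem{CR} R. Cardona and A. Rechtman, Periodic orbits and Birkhoff sections of stable Hamiltonian structures, arXiv:2206.14732.

\bibitem{CV1} K. Cieliebak and E. Volkov, First steps in stable Hamiltonian topology, {\em J. Eur. Math. Soc.} 17 (2015).

\bibitem{CV2} K. Cieliebak and E. Volkov, A note on the stationary Euler equations of hydrodynamics, {\em Ergodic Theory Dynam.
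Systems} 37 (2017).

\bibitem{CHHL} D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings and H. Liu, Proof of Hofer--Wysocki--Zehnder's two or infinity
conjecture, arXiv:2310.07636.

\bibitem{Eli} Y. Eliashberg, Classification of overtwisted contact structures on 3-manifolds, {\em Invent. Math.} 98 (1989).

\bibitem{EG1} J. Etnyre and R. Ghrist, Contact topology and hydrodynamics I: Beltrami fields and the Seifert conjecture,
{\em Nonlinearity} 13 (2000).

\bibitem{EG2} J. Etnyre and R. Ghrist, Contact topology and hydrodynamics II: solid tori, {\em Ergodic Theory Dynam. Systems} 22
(2002); arXiv:math/9907112.

\bibitem{BS} {\em Every Reeb flow on a closed three-manifold has a Birkhoff section}, preprint, December 2026, arXiv:2612.27157.

\bibitem{Fr1} J. Franks, Recurrence and fixed points of surface homeomorphisms, {\em Ergodic Theory Dynam. Systems} 8$^*$ (1988).

\bibitem{Fr2} J. Franks, Geodesics on $S^2$ and periodic points of annulus homeomorphisms, {\em Invent. Math.} 108 (1992).

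\bibitem{Fried} D. Fried, The geometry of cross sections to flows, {\em Topology} 21 (1982).

\bibitem{GMPR} \'A. Gonz\'alez-Prieto, E. Miranda, D. Peralta-Salas and I. Ramos, A smooth counterexample to the Hamiltonian Seifert
conjecture in dimension four, arXiv:2612.39742.

\bibitem{Gui} L. Guillou, Th\'eor\`eme de translation plane de Brouwer et g\'en\'eralisations du th\'eor\`eme de Poincar\'e--Birkhoff,
{\em Topology} 33 (1994).

\bibitem{HT} M. Hutchings and C. H. Taubes, The Weinstein conjecture for stable Hamiltonian structures, {\em Geom. Topol.} 13 (2009).

\bibitem{JG} B. Jiang and J. Guo, Fixed points of surface diffeomorphisms, {\em Pacific J. Math.} 160 (1993).

\bibitem{LC1} P. Le Calvez, Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer, {\em Publ. Math. IH\'ES}
102 (2005).

\bibitem{LC2} P. Le Calvez, Conservative surface homeomorphisms with finitely many periodic points, arXiv:2008.00306.

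\bibitem{LS} P. Le Calvez and M. Sambarino, Homoclinic orbits for area preserving diffeomorphisms, arXiv:1912.06792.

\bibitem{LL} G. Lin and H. Liu, Two or infinitely many simple Reeb orbits in dimension three, arXiv:2612.27808.

\bibitem{Mon} J. M. Montesinos, Surgery on links and double branched covers of $S^3$, in {\em Knots, Groups, and 3-Manifolds},
Ann. of Math. Studies 84, 1975.

\bibitem{Rec} A. Rechtman, Existence of periodic orbits for geodesible vector fields on closed 3-manifolds, {\em Ergodic Theory Dynam.
Systems} 30 (2010).

\bibitem{Saks} S. Saks, {\em Theory of the Integral}, 2nd ed., Warsaw, 1937.

\bibitem{Sch} A. J. Schwartz, A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds,
{\em Amer. J. Math.} 85 (1963).

\bibitem{Schw} S. Schwartzman, Asymptotic cycles, {\em Ann. of Math.} 66 (1957).

\bibitem{Tau} C. H. Taubes, The Seiberg--Witten equations and the Weinstein conjecture, {\em Geom. Topol.} 11 (2007).

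\bibitem{Thu} W. P. Thurston, On the geometry and dynamics of diffeomorphisms of surfaces, {\em Bull. Amer. Math. Soc.} 19 (1988).

\end{thebibliography}

\end{document}
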